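\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,euscript,hyperref}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem*{mainthm}{Main theorem}

\def\A{{\EuScript A}}
\def\B{{\EuScript B}}
\def\C{{\EuScript C}}
\def\D{{\EuScript D}}
\def\E{{\EuScript E}}
\def\M{{\EuScript M}}
\def\T{{\EuScript T}}
\def\U{{\EuScript U}}
\def\V{{\EuScript V}}
\def\W{{\EuScript W}}
\def\Y{{\EuScript Y}}
\def\EE{{\mathbb E}}
\def\ZZ{{\mathbb Z}}
\def\BB{{\mathbf B}}
\def\bE{{\mathbf E}}
\def\kk{{\mathbf k}}
\def\lp{{}^\perp}
\def\wh{\widehat}
\def\pf{\noindent{\sl Proof: }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fib}{Fib}
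\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Ind}{Ind}

\title{Invertible higher twists and periodicity of semi-orthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyckerhoff, Kapranov and Schechtman attached to a functor twists and cotwists of all orders. They proved that the semi-orthogonal decomposition glued via the functor is $N$-periodic exactly when those of order $N-1$ vanish. We determine what follows from the weaker condition that the twist and cotwist of some order $n$ are equivalences; for $n=2$ this is the usual definition of a spherical functor. If the functor is indecomposable, the decomposition is $n$-periodic or $(n+2)$-periodic. If it is a finite sum of indecomposables, as always happens for smooth projective varieties, the decomposition is periodic, and a period can be read off a permutation of the summands. In general we give a necessary and sufficient condition for periodicity. It is automatic for $n\le 3$ and can fail for every $n\geq 4$.
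\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper carries the original definition of a spherical functor, by invertibility of the twist and cotwist, over to periodic semi-orthogonal decompositions of arbitrary period.

\paragraph{Spherical and $N$-spherical functors.}
An exact functor $F:\A\to\B$ of stable $\infty$-categories gives a glued category $\C=\A\oplus_F\B$ with a semi-orthogonal decomposition (SOD). In it we have the chain of orthogonals
\[
\C_0=\B,\quad \C_1=\A,\quad \C_{k+1}=\C_k^\perp .
\]
The functor is spherical if its twist $\Fib\{FF^*\to\Id\}$ and cotwist $\Cof\{\Id\to F^*F\}$ are equivalences. This is equivalent to $4$-periodicity of the chain \cite{HLS,DKSS}.

Dyckerhoff, Kapranov and Schechtman \cite{DKS} placed these two functors, as the case $n=2$, in two sequences $\EE_n(F)$, $\EE^n(F)$ categorifying Euler's continuants. Their main theorem \cite[Th.~4.2.1]{DKS} says that the chain is $N$-periodic if and only if $\EE_{N-1}(F)=\EE^{N-1}(F)=0$. Such an $F$ is called {\em $N$-spherical}. They also show that $\EE_{N-2}(F)$ and $\EE^{N-2}(F)$ are then equivalences \cite[Prop.~4.1.3]{DKS}. For $N=4$ the converse is part of the two-out-of-four theorem of Anno and Logvinenko \cite{AL}. We ask what invertibility alone implies in higher orders.

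\paragraph{Periodicity from invertibility.}
Let $\BB(F)$ be the Boolean algebra of central idempotents in the ring of endomorphisms of $F$. The following is a short form of Theorem \ref{thm:main}.

\begin{mainthm}
Let $F\ne0$ be an exact functor of idempotent complete stable $\infty$-categories and let $n\geq1$. Suppose that $F$ has $n-1$ iterated right adjoints and that $\EE_n(F)$, $\EE^n(F)$ are equivalences. Then $F$ has adjoints of all orders. Moreover, $\BB(F)$ has a canonical element $g$ and a canonical automorphism $\sigma$ with the following properties.
\begin{itemize}
\item The chain is $(n+2)$-periodic if and only if $g=0$, and $n$-periodic if and only if $g=1$. So one of the two holds if $F$ is indecomposable.
\item The chain is periodic if and only if the $\sigma$-orbit of $g$ is finite.
\item If $n\leq2$, then $g=0$. If $n=3$, then $F$ is the product of an equivalence and a $5$-spherical functor.
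\end{itemize}
\end{mainthm}

The algebra $\BB(F)$ is finite for every functor between derived categories of smooth projective varieties. For such functors, therefore, {\em the glued SOD is periodic if and only if the twist and cotwist of some order are equivalences} (Corollary \ref{cor:finite}).

\paragraph{Sharpness.}
Theorem \ref{thm:sharp} shows that the statement cannot be strengthened in any of the following ways.
\begin{itemize}
\item For every $n\geq4$ the orbit of $g$ can be infinite.
\item For even $n\geq 4$ the period is not bounded in terms of $n$, already for quivers of type $\mathtt A$.
\item For every $n\geq 2$, invertibility of only one of $\EE_n(F)$, $\EE^n(F)$ does not imply periodicity, even for smooth proper categories.
\end{itemize}
We also show that any one of the two vanishing conditions of \cite{DKS}, together with any one of the two invertibility conditions, implies $N$-sphericity (Proposition \ref{prop:2of4}). For $N\ge4$ neither vanishing condition implies the other.

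\paragraph{The method.}
Invertibility of $\EE_n(F)$ and $\EE^n(F)$ means that each of $\C_k$, $\C_{k+n+1}$ maps equivalently onto the quotient of $\C$ by the other. We encode the gluing functor at the $k$th place of the chain by an endofunctor $\Psi_k$ of $\C$. The central fact is that $\Psi_k$ splits into two summands. One of them reappears in $\Psi_{k+n}$ and the other in $\Psi_{k+n+2}$. Following the summands along the chain gives the automorphism $\sigma$.

\paragraph{Relation to other work.}
The case $n=2$ of the main theorem is due to \cite{AL,HLS}, and to \cite{DKSS,christ} for stable $\infty$-categories. In that case the existence of all adjoints is proved in \cite{DKSS}, and in another way in \cite{AG}. The vanishing conditions for $N=4$ go back to Kuznetsov \cite{kuznetsov}. Spherelike objects \cite{HKP} show that for $n=2$ one equivalence is not enough.

For higher $N$ our starting point is \cite{DKS}. Proposition \ref{prop:dict} below restates the computation of iterated mutations made there, and Lemma \ref{lem:X}(b) plays the part of the determinantal triangles. Coulembier and Etingof \cite{CE} studied the functors of tensoring with an object of a tensor category; in that setting one vanishing condition does suffice. Geometric examples of $N$-periodic SODs were found in \cite{BD}. Our examples were suggested by the description of thick subcategories in type $\mathtt A$ by non-crossing partitions \cite{IT}.

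\paragraph{Organization of the paper.}
Section \ref{sec:decat} explains which part of the result is visible in linear algebra. Section \ref{sec:chains} expresses the higher twists through the chain of orthogonals. Section \ref{sec:split} proves the splitting of the $\Psi_k$, and Section \ref{sec:main} deduces the main theorem. Section \ref{sec:ex} constructs the examples. Section \ref{sec:further} records two questions that we leave open.

\numberwithin{equation}{subsection}

\section{Decategorified picture: Chebyshev polynomials}\label{sec:decat}

In \cite[\S1]{DKS} the role of $F$ is played by an operator $f$ between spaces with non-degenerate bilinear forms, and that of equivalences by isometries. If $f$ is a self-adjoint endomorphism, its continuants are the Chebyshev polynomials $E_n(f)$, where
\[
E_0=1,\quad E_1=f,\quad E_{n+1}=fE_n-E_{n-1}.
\]
They satisfy $E_n^2-E_{n+1}E_{n-1}=1$, and $N$-periodicity of orthogonals forces $E_{N-1}(f)=0$. For a scalar $f$, the condition $E_n(f)=\pm1$ thus gives $E_{n+1}(f)=0$ or $E_{n-1}(f)=0$. This is the alternative between the periods $n+2$ and $n$.

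In dimension $2$ the analog of the main theorem is already false. Take a hyperbolic plane in characteristic $0$ and a self-adjoint $f\neq0$ with $f^2=0$. Then $E_{2j}(f)=\pm1$ and $E_{2j-1}(f)=\pm jf$, so the even continuants are isometries but there is no period. The proof below uses two facts with no linear counterpart. A functor $\Phi$ with $\Phi^*\Phi=0$ is zero, and the vanishing of a composition of functors can force a triangle to split.

\section{Chains of orthogonals and higher twists}\label{sec:chains}

\subsection{Projections and quotients}

\paragraph{Conventions.}
A {\em category} is a small idempotent complete stable $\infty$-category \cite{HA}, except when we pass to ind-completions. Subcategories are full, stable and closed under retracts, and functors are exact. We write $\Hom$ for morphisms in the homotopy category and $\Hom^\bullet$ for morphisms of all degrees. The right adjoint of $\Phi$ is $\Phi^*$, and $F^{(k)}$ is the $k$th iterated right adjoint. Idempotent endomorphisms of functors split, and a direct summand of a functor with an adjoint has an adjoint.

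\paragraph{Projections.}
We use the standard theory of SODs \cite{BK,DKSS}. A subcategory $\U\subset\C$ is right (left) admissible if its embedding has a right (left) adjoint, and admissible if it has both. The resulting projection onto $\U$, viewed as an endofunctor of $\C$, is denoted $R_\U$ (respectively $L_\U$). Its kernel is $\U^\perp$ (respectively $\lp\U$). If $\U$ is right admissible, then $\U^\perp$ is left admissible and there is a triangle
\begin{equation}\label{eq:basic}
R_\U\longrightarrow\Id\longrightarrow L_{\U^\perp}.
\end{equation}
In this case $L_{\U^\perp}$ identifies $\C/\U$ with $\U^\perp$, and $R_\U$ identifies $\C/\U^\perp$ with $\U$. If $\U$ is admissible, then $L_\U^*=R_\U$.

For subcategories $\U,\V\subset\C$ let
\[
X(\U,\V):\ \U\longrightarrow\C\longrightarrow\C/\V
\]
be the natural functor. It is zero if and only if $\U\subset\V$.

\begin{defi}
The subcategories $\U$ and $\V$ are {\em transversal} if $X(\U,\V)$ and $X(\V,\U)$ are both equivalences.
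\end{defi}

\begin{lem}\label{lem:X}
Let $\U,\V$ be right admissible.

(a) The right adjoint of $X(\U,\V)$ is $X(\V^\perp,\U^\perp)$. In particular, $\U,\V$ are transversal if and only if $\U^\perp,\V^\perp$ are.

(b) $X(\U,\V)$ is fully faithful if and only if $R_\U R_\V R_\U=0$. If $\U,\V$ are admissible, this is equivalent to $L_\U L_\V L_\U=0$.
\end{lem}

\pf The two functors in (a) are $L_{\V^\perp}|_\U$ and $R_\U|_{\V^\perp}$. For $u\in\U$ and $w\in\V^\perp$, both $\Hom(L_{\V^\perp}u,w)$ and $\Hom(u,R_\U w)$ are identified with $\Hom(u,w)$, and the same holds for mapping spaces. By \eqref{eq:basic}, the unit $u\to R_\U L_{\V^\perp}u$ has fiber $R_\U R_\V u$. Finally, $R_\U R_\V R_\U$ is right adjoint to $L_\U L_\V L_\U$. \qed

\subsection{The chain of a functor}

A {\em chain} in $\C$ is a sequence of subcategories $\C_k$, indexed by an interval in $\ZZ$, in which each term except the last is right admissible and $\C_{k+1}=\C_k^\perp$. It is {\em infinite} if the interval is $\ZZ$. We write $R_k$, $L_k$ for the projections onto $\C_k$. Thus $\ker R_k=\C_{k+1}$ and $\ker L_k=\C_{k-1}$. An inclusion $\C_i\subset\C_j$ is equivalent to $\C_{i+1}\supset\C_{j+1}$. In \cite{DKS} the chain is numbered in the opposite direction, which does not affect periodicity.

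\paragraph{Higher twists.}
The twists and cotwists of \cite[\S3.3]{DKS} start with $\EE_0=\EE^0=\Id$ and $\EE_1=\EE^1=F$. Up to shifts, which play no role here, they are determined by the Fibonacci triangles
\begin{equation}\label{eq:fib}
\begin{gathered}
\EE^{k-1}(F)\longrightarrow F^{(k)}\,\EE^k(F)\longrightarrow\EE^{k+1}(F),\\
\EE_{k+1}(F)\longrightarrow F\,\EE_k(F^*)\longrightarrow\EE_{k-1}(F^{**}),
\end{gathered}
\end{equation}
see also \cite{CE}. In the first triangle the left arrow is adjoint to $F^{(k-1)}\EE^{k-1}(F)\to\EE^k(F)$. In the second the right arrow is adjoint to $\EE_k(F^*)\to F^*\EE_{k-1}(F^{**})$.

\paragraph{Gluing.}
The objects of $\C=\A\oplus_F\B$ are triples $c=(c_0,c_1,\eta:Fc_0\to c_1)$ with $c_0\in\A$ and $c_1\in\B$. Put $c_{-1}=\Fib(\eta)$. If $F^*,\dots,F^{(n-1)}$ exist, define $c_2,\dots,c_n$ by the triangles
\begin{equation}\label{eq:rec}
c_{k-1}\longrightarrow F^{(k)}c_k\longrightarrow c_{k+1},
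\end{equation}
where the first arrow is adjoint to $F^{(k-1)}c_{k-1}\to c_k$. Let $\C_k=\{c: c_k=0\}$. Then $\C_0=\B$ and $\C_1=\A$.

\begin{prop}\label{prop:dict}
The subcategories $\C_{-1},\dots,\C_n$ form a chain. Up to composition with equivalences,
\[
\EE^n(F)=X(\C_{-1},\C_n),\qquad \EE_n(F)=X(\C_n,\C_{-1}).
\]
\end{prop}

\pf For $0\le k<n$, the functor $c\mapsto(c_k,c_{k+1},F^{(k)}c_k\to c_{k+1})$ identifies $\C$ with the category glued via $F^{(k)}$. Indeed, each step of \eqref{eq:rec} is reversed by taking a fiber; these steps are the mutations of \cite[\S4.2]{DKS}. In this presentation $\C_k$ and $\C_{k+1}$ are the two standard components, and $\C_{k-1}$ consists of the triples whose arrow is invertible. So the $\C_k$ form a chain, and $c\mapsto c_k$ is the quotient by $\C_k$.

An object of $\C_{-1}$ is determined by $c_0$. For it, \eqref{eq:rec} is the first recursion in \eqref{eq:fib}, so $c_k=\EE^k(F)c_0$. An object of $\C_n$ is determined by $c_{n-1}$. Reading \eqref{eq:rec} backwards gives the second recursion, so $c_{k-1}=\EE_{n-k}(F^{(k)})c_{n-1}$. Now take $k=n$ and $k=0$ respectively. \qed

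\vskip .2cm

Conversely, an admissible subcategory $\C_0\subset\C$ presents $\C$ as the category glued via $F=L_0[-1]:\C_1\to\C_0$ \cite[Prop.~2.3.3]{DKSS}. Since $F$ is $X(\C_1,\C_{-1})$ up to equivalences, Lemma \ref{lem:X}(a) shows that $F$ has adjoints of all orders if the chain is infinite. So we may pass freely between functors and chains.

\paragraph{Mixed pairs of conditions.}
By Proposition \ref{prop:dict}, the two vanishing conditions of \cite{DKS} are the two inclusions between $\C_{-1}$ and $\C_{N-1}$. Either of them can be traded for invertibility. One of the four cases below, for even $N$, is \cite[Prop.~4.1.6]{DKS}.

\begin{prop}\label{prop:2of4}
Let $N\ge3$ and let $F^*,\dots,F^{(N-2)}$ exist. Suppose that one of $\EE_{N-1}(F)$, $\EE^{N-1}(F)$ is zero and that one of $\EE_{N-2}(F)$, $\EE^{N-2}(F)$ is an equivalence. Then $F$ is $N$-spherical.
\end{prop}

\pf Put $\U=\C_{-1}$, $\U'=\C_{N-1}$ and $\W=\C_{N-2}$. One of $\U,\U'$ contains the other, and $\U'$ is transversal to $\W$. The functors $X(\U,\W)$ and $X(\U',\W)$ differ by composition with the inclusion between $\U$ and $\U'$. The functors $X(\W,\U)$ and $X(\W,\U')$ differ by composition with the projection between $\C/\U$ and $\C/\U'$. So if either $X(\U,\W)$ or $X(\W,\U)$ is an equivalence, then $\U=\U'$. \qed

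\section{Transversality and splitting of the gluing functor}\label{sec:split}

\subsection{A transversal pair}

For an admissible $\U\subset\C$ put $\Psi_\U=L_\U L_{\U^\perp}$. This functor vanishes on $\U$ and takes values in $\U$. Applying $L_\U$ to \eqref{eq:basic} gives a triangle
\begin{equation}\label{eq:psi}
R_\U\longrightarrow L_\U\longrightarrow\Psi_\U .
\end{equation}

\begin{prop}\label{prop:pair}
Let $\U,\V$ be admissible and transversal. Then:

(a) $\Psi_\U\simeq L_\U L_\V\oplus R_\U R_\V[1]$, and $\Hom^\bullet$ between the two summands vanishes in both directions.

(b) $L_\U L_\V\simeq R_{\lp\V}R_{\lp\U}[1]$.
\end{prop}

\pf (a) Let $\Pi$ be the composition $\C\to\C/\U\simeq\V\subset\C$. Every functor $\Theta$ vanishing on $\U$ factors through $\C/\U$, so $\Theta\Pi\simeq\Theta$. This applies to $\Psi_\U$. By Lemma \ref{lem:X}(b) it also applies to $L_\U L_\V$ and $R_\U R_\V$. Since $\Pi$ takes values in $\V$, we get
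\[
L_\U L_\V\simeq L_\U\Pi,\qquad R_\U R_\V\simeq R_\U\Pi .
\]
Composing \eqref{eq:psi} with $\Pi$ therefore gives a triangle
\[
R_\U R_\V\longrightarrow L_\U L_\V\longrightarrow\Psi_\U .
\]
By adjunction and Lemma \ref{lem:X}(b),
\[
\begin{aligned}
\Hom^\bullet(R_\U R_\V,L_\U L_\V)&=\Hom^\bullet(\Id,L_\U L_\V L_\V L_\U)=0,\\
\Hom^\bullet(L_\U L_\V,R_\U R_\V)&=\Hom^\bullet(\Id,R_\V R_\U R_\U R_\V)=0 .
\end{aligned}
\]
In particular, the first arrow of the triangle is zero.

(b) Write $u=L_\U$, $v=L_\V$, $\bar u=R_{\lp\U}$ and $\bar v=R_{\lp\V}$. We have triangles $\bar u\to\Id\to u$ and $\bar v\to\Id\to v$. By Lemma \ref{lem:X}, applied to $\U,\V$ and to their left orthogonals, $vuv=0$ and $\bar v\bar u\bar v=0$. Also $\bar vv=0$. Hence
\[
uv\ \simeq\ \bar v\,u\,v\ \simeq\ \bar v\,\bar u\,v\,[1]\ \simeq\ \bar v\,\bar u\,[1],
\]
where the three steps use $vuv=0$, $\bar vv=0$ and $\bar v\bar u\bar v=0$ in turn. \qed

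\begin{prop}\label{prop:extend}
Let $n\geq1$ and let $\C_{-1},\dots,\C_n$ be a chain in which $\C_{-1}$ and $\C_n$ are transversal. Then it extends to an infinite chain, and $\C_k$ is transversal to $\C_{k+n+1}$ for all $k$.
\end{prop}

\pf It suffices to show that $\C_n$ is right admissible. Indeed, the chain $\C_0,\dots,\C_{n+1}$ then has transversal ends by Lemma \ref{lem:X}(a), and we can iterate. Passing to the opposite category extends the chain in the other direction.

The categories $\wh\C_k=\Ind\C_k$ form a chain in $\wh\C=\Ind\C$, again with transversal ends. The embedding of $\wh\C_n$ preserves compact objects, so it has a right adjoint which preserves colimits. Hence $\wh\C_{n+1}:=\wh\C_n^\perp$ is presentable and closed under colimits, so it is right admissible too. Thus $\wh\C_0$ and $\wh\C_{n+1}$ are admissible, and they are transversal by Lemma \ref{lem:X}(a).

By Proposition \ref{prop:pair}, $R_nR_{-1}[1]\simeq L_0L_{n+1}$ is a direct summand of $L_0L_1$. The latter preserves $\C$, which is idempotent complete. So $R_n$ takes $\C_{-1}$ into $\C$. It also takes $\C_n$ into $\C$. Since $X(\C_{-1},\C_n)$ is essentially surjective, $\C_{-1}$ and $\C_n$ generate $\C$. Therefore $R_n(\C)\subset\C\cap\wh\C_n=\C_n$. \qed

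\subsection{The functors $\Psi_k$ along a chain}

Fix an infinite chain and put $\Psi_k=\Psi_{\C_k}=L_kL_{k+1}$. For a functor $\Phi$ write $\Phi^\dagger=\Phi^*[1]$. Proposition \ref{prop:pair}(b) applies to two consecutive terms of the chain and gives $\Psi_{k+1}\simeq R_{k+1}R_k[1]$. Thus
\begin{equation}\label{eq:dagger}
\Psi_k^\dagger\simeq\Psi_{k+1}.
\end{equation}

\begin{thm}\label{thm:split}
Let $n\geq1$, $m=n+1$, and suppose that $\C_k$ is transversal to $\C_{k+m}$ for all $k$. Put
\[
G_k=L_kL_{k+m},\qquad H_k=R_kR_{k+m}[1].
\]
Then:

(a) $\Psi_k\simeq G_k\oplus H_k\simeq G_{k-n}\oplus H_{k-n-2}$. In each decomposition there are no nonzero morphisms between the two summands.

(b) $G_k^\dagger\simeq G_{k+1}$ and $H_k^\dagger\simeq H_{k+1}$.

(c) $G_{k+1}H_k=H_kG_{k+1}=0$.
\end{thm}

\pf Proposition \ref{prop:pair}(b) gives
\[
G_k\simeq R_{k+m-1}R_{k-1}[1],\qquad H_k\simeq L_{k+m+1}L_{k+1}.
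\]
In particular, $G_{k-n}\simeq R_kR_{k-m}[1]$ and $H_{k-n-2}\simeq L_kL_{k-m}$. So (a) is Proposition \ref{prop:pair}(a) for $\U=\C_k$ and $\V=\C_{k\pm m}$. Part (b) follows from the same formulas and $L_i^*=R_i$. Up to shift, the compositions in (c) are $R_{k+m}R_kR_{k+m}$ and $R_kR_{k+m}R_k$. They vanish by Lemma \ref{lem:X}(b). \qed

\paragraph{Recovering the chain.}
The functors $\Psi_k$ almost determine the chain. We use two observations.
\begin{itemize}
\item[(P1)] If $c\in\C_{k-1}$ and $\Psi_kc=0$, then $c\in\C_{k+1}$. Indeed, $L_kc=0$, so $R_kc=0$ by \eqref{eq:psi}.
\item[(P2)] If $\Psi_kc=0$, then $c\simeq R_kc\oplus c'$ with $c'\in\C_{k-1}\cap\C_{k+1}$. Indeed, $c'=L_{k+1}c$ is killed by $L_k$, so the connecting morphism $c'\to R_kc[1]$ is zero.
\end{itemize}

\begin{lem}\label{lem:rigid}
Let $N\ge1$ and suppose that $\Psi_k\simeq\Psi_{k+N}$ for all $k$. Suppose also that $N$ is even, or that there is an even $m>0$ with $\C_k\cap\C_{k+m}=0$ for all $k$. Then the chain is $N$-periodic.
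\end{lem}

\pf Let $c\in\C_0$. Then $\Psi_Nc\simeq\Psi_0c=0$, so (P2) gives $c\simeq R_Nc\oplus c'$ with $c'\in\C_0\cap\C_{N+1}$. We claim that $c'\in\C_{2i}\cap\C_{N+2i+1}$ for all $i\geq0$.

Assume this for some $i$. Then $\Psi_{2i+1}c'\simeq\Psi_{N+2i+1}c'=0$, so $c'\in\C_{2i+2}$ by (P1). Hence $\Psi_{N+2i+2}c'\simeq\Psi_{2i+2}c'=0$, so $c'\in\C_{N+2i+3}$. This proves the claim.

Thus $c'$ lies in $\C_N\cap\C_{N+1}$ in the first case and in $\C_0\cap\C_m$ in the second. Either way $c'=0$, so $\C_0\subset\C_N$. The same argument gives $\C_1\subset\C_{N+1}$, which is the opposite inclusion. \qed

\section{Invertible twists and periodic SODs}\label{sec:main}

\subsection{The automorphism $\sigma$ and the main theorem}

\paragraph{Central summands.}
Call a decomposition $\Phi\simeq\Phi'\oplus\Phi''$ {\em central} if $\Hom(\Phi',\Phi'')=\Hom(\Phi'',\Phi')=0$. Central summands correspond to elements of the Boolean algebra $\BB(\Phi)$ of central idempotents in $\End(\Phi)$. Such an idempotent is determined by the isomorphism class of its summand. Indeed, suppose that $x$ and $y$ give isomorphic summands. The summand given by $x(1-y)$ is a retract of the one given by $y$ and has no nonzero morphism to it. So $x\le y$, and by symmetry $x=y$.

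\paragraph{Definition of $g$ and $\sigma$.}
Suppose that $F^*,\dots,F^{(n-1)}$ exist and that $\EE_n(F)$, $\EE^n(F)$ are equivalences. By Propositions \ref{prop:dict} and \ref{prop:extend}, the chain of $F$ is infinite and Theorem \ref{thm:split} applies to it.

The functor $\Psi_0$ is the composition of the quotient $\C\to\A$, the functor $F[1]$ and the embedding $\B\to\C$. Hence $\BB(F)=\BB(\Psi_0)$. For $x\in\BB(F)$ let $x_0$ be the corresponding summand of $\Psi_0$, and define $x_k$ for all $k\in\ZZ$ by $x_{k+1}=x_k^\dagger$. By \eqref{eq:dagger}, the map $x\mapsto x_k$ identifies $\BB(F)$ with $\BB(\Psi_k)$. Let $g$ and $h=1-g$ be the elements with $g_k\simeq G_k$ and $h_k\simeq H_k$.

By Theorem \ref{thm:split}(a), $G_k$ is also a central summand of $\Psi_{k+n}$, and $H_k$ of $\Psi_{k+n+2}$. The two elements of $\BB(F)$ so obtained are complementary. Hence there is a unique automorphism $\sigma$ of $\BB(F)$ such that, for all $k$,
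\begin{equation}\label{eq:sigma}
x_k\simeq(\sigma x)_{k+n}\quad\text{if } x\le g,\qquad x_k\simeq(\sigma x)_{k+n+2}\quad\text{if } x\le h .
\end{equation}

\begin{thm}\label{thm:main}
Let $F\neq0$ and $n\geq1$. Suppose that $F^*,\dots,F^{(n-1)}$ exist and that $\EE_n(F)$, $\EE^n(F)$ are equivalences. Then $F$ has adjoints of all orders, and:

(a) The chain of $F$ is $(n+2)$-periodic if and only if $g=0$, and $n$-periodic if and only if $g=1$.

(b) The chain is periodic if and only if the $\sigma$-orbit of $g$ is finite.

(c) Let $\BB'\subset\BB(F)$ be a finite $\sigma$-invariant subalgebra containing $g$. Suppose that a cycle $\gamma$ of $\sigma$ on the atoms of $\BB'$ has $a_\gamma$ atoms below $g$ and $b_\gamma$ atoms below $h$. Then the least common multiple of the numbers $N_\gamma=a_\gamma n+b_\gamma(n+2)$ is a period of the chain.

(d) If $n$ is odd and $\sigma g=g$, then $F$ is a product $F'\times F'':\A'\times\A''\to\B'\times\B''$ in which the chain of $F'$ is $n$-periodic and that of $F''$ is $(n+2)$-periodic.

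(e) If $n\le2$, then $g=0$. If $n=3$, then $\sigma g=g$.
\end{thm}

The proof is given in \S\ref{subsec:proof}. Recall that $3$-spherical functors are the equivalences, so (d) and (e) give the statement for $n=3$ made in the introduction.

\begin{cor}\label{cor:finite}
Suppose that $F$ is a finite direct sum of indecomposable functors. Then its chain is periodic if and only if, for some $n\geq1$, the functors $\EE_n(F)$ and $\EE^n(F)$ are defined and are equivalences.

The hypothesis holds whenever $\A$ is generated by one object under cones, shifts and retracts, and the spaces $\Hom$ in $\B$ are finite-dimensional over a field. In particular, it holds for all functors between bounded derived categories of smooth projective varieties or of finite-dimensional algebras.
\end{cor}

\pf We may assume $F\neq 0$. A central idempotent acts on each indecomposable summand by $0$ or $1$. So $\BB(F)$ is finite, and Theorem \ref{thm:main}(b) gives the ``if'' part. Conversely, if $N\geq3$ is a period, then $\C_{-1}=\C_{N-1}$ is transversal to $\C_{N-2}$, and we take $n=N-2$.

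Let $a$ generate $\A$. A decomposition of $F$ into $s$ nonzero summands gives one of $Fa$, so $s\le\dim\End(Fa)$. Generators exist for smooth projective varieties by \cite{BV}. For an algebra, take the sum of the simple modules. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

The existence of all adjoints follows from Proposition \ref{prop:extend}. Put $m=n+1$.

\paragraph{Part (a).}
We have $G_k=0$ if and only if $\C_{k+m}\subset\ker L_k=\C_{k-1}$. These inclusions for two consecutive values of $k$ force equality. So $g=0$ if and only if $m+1$ is a period. Similarly, $H_k=0$ if and only if $\C_{k+m}\subset\C_{k+1}$. So $h=0$ if and only if $m-1$ is a period.

\paragraph{Part (c).}
Applying \eqref{eq:sigma} once around the cycle $\gamma$ gives $x_k\simeq x_{k+N_\gamma}$ for each atom $x$ in $\gamma$. Summing over all atoms, we get $\Psi_k\simeq\Psi_{k+N}$, where $N$ is the least common multiple. If $n$ is even, then so is $N$. If $n$ is odd, then $m$ is even, and $\C_k\cap\C_{k+m}=0$ by transversality. In both cases Lemma \ref{lem:rigid} applies.

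\paragraph{Part (b).}
If the orbit of $g$ is finite, apply (c) to the subalgebra that it generates.

Conversely, let $N$ be a period. Then $\Psi_{k+N}=\Psi_k$ and $G_{k+N}=G_k$. So the rule $x_k\simeq(\psi x)_{k+N}$ defines an automorphism $\psi$ of $\BB(F)$ which fixes $g$. It commutes with $\sigma$: for $x\le g$, both $(\sigma\psi x)_{N+n}$ and $(\psi\sigma x)_{N+n}$ are isomorphic to $x_0$, and similarly for $x\le h$.

Let $z$ be an atom of the subalgebra generated by $g,\sigma^{-1}g,\dots,\sigma^{1-N}g$. For $0\le i<N$ the element $\sigma^iz$ lies below $g$ or below $h$. Put $\rho_i=n$ or $\rho_i=n+2$ accordingly. Two of the $N+1$ partial sums of the $\rho_i$ are congruent modulo $N$. So $\rho_i+\dots+\rho_{j-1}=aN$ for some $a$ and some $0\le i<j\le N$. For every $x\le\sigma^iz$ we obtain
\[
(\sigma^{j-i}x)_{aN}\simeq x_0\simeq(\psi^ax)_{aN}.
\]
Thus $\theta=\psi^{-a}\sigma^{j-i}$ fixes $\sigma^iz$. As it commutes with $\sigma$, it fixes $z$. Raising $\theta$ to the power $N!/(j-i)$ shows that $\sigma^{N!}z$ is the image of $z$ under a power of $\psi$. Hence $\sigma^{N!}z$ lies below the same one of $g,h$ as $z$ does. Summing over the atoms gives $\sigma^{N!}g\le g$ and $\sigma^{N!}h\le h$. Therefore $\sigma^{N!}g=g$.

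\paragraph{Part (d).}
We have $G_k\simeq G_{k+n}$ and $H_k\simeq H_{k+n+2}$. Since $n$ and $n+2$ are coprime, Theorem \ref{thm:split}(c) implies $G_iH_j=H_jG_i=0$ for all $i,j$. Let $\C'$ be the subcategory generated by the values of all the $G_i$, and $\C''$ the one generated by the values of all the $H_j$. By Theorem \ref{thm:split}(b) they are orthogonal in both directions.

They also generate $\C$. By \cite{neeman} it suffices to show that an object $c\in\Ind\C$ right orthogonal to both is zero. By \eqref{eq:dagger}, such a $c$ is killed by all the $\Psi_k$. By (P2) it is the sum of an object of $\Ind\C_0$ and an object of $\Ind\C_1$. By (P1) these summands lie also in $\Ind\C_m$ and $\Ind\C_{m+1}$ respectively, because $m$ is even. So they vanish by transversality.

Thus $\C=\C'\times\C''$, and every $\C_k$ splits accordingly. The $H_k$ vanish on $\C'$ and the $G_k$ vanish on $\C''$. The argument of (a) now applies to each factor.

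\paragraph{Part (e).}
As a summand of both $\Psi_k$ and $\Psi_{k+n}$, the functor $G_k$ takes values in $\C_k\cap\C_{k+n}$. For $n=1$ this intersection is zero. For $n=2$ it is killed by $\Psi_{k+1}$. Then $G_k^\dagger G_k=0$, and again $G_k=0$.

Let $n=3$. Take any $x\le g$ and put $y=1-x$. We first show that
\begin{equation}\label{eq:xy}
x_ky_{k+1}=0\quad\text{for all }k.
\end{equation}
Compose the triangle $R_k\to\Id\to L_{k+1}$ with $L_k$ on the left and $L_{k+2}$ on the right. Since $R_kR_{k+1}=0$, we have $R_kL_{k+2}\simeq R_k$. So the result is a triangle
\[
R_k\longrightarrow L_kL_{k+2}\longrightarrow\Psi_k\Psi_{k+1}.
\]
The summand $Z=x_ky_{k+1}$ of the last term takes values in $\C_k$. Hence
\[
\Hom(Z,R_k[1])=\Hom(Z,\Id[1])=\Hom(y_{k+1},x_{k+1})=0 ,
\]
and $Z$ is a retract of $L_kL_{k+2}$. But $Z$ takes values in $\C_k\cap\C_{k+3}$, because $x\le g$. So for every object $c$,
\[
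\Hom(L_kL_{k+2}c,Zc)=\Hom(L_{k+2}c,Zc)=0 .
\]
This proves \eqref{eq:xy}.

Next, $x_k\simeq x_kL_{k+1}$ because $x_k$ vanishes on $\C_k$. Also $L_{k+1}$ agrees with $\Psi_{k+1}$ on $\C_{k+2}$. Therefore, by \eqref{eq:xy},
\[
x_ky_{k+2}\simeq x_k\Psi_{k+1}y_{k+2}\simeq x_kx_{k+1}y_{k+2}\oplus x_ky_{k+1}y_{k+2}=0 .
\]
Let $z=y\cdot\sigma x$. Then $z_{k+3}$ is a summand of $(\sigma x)_{k+3}\simeq x_k$, and $z_{k+2}$ is a summand of $y_{k+2}$. So $z_{k+2}^\dagger z_{k+2}=0$, whence $z=0$. We have shown that $\sigma x\le x$ for all $x\le g$.

In particular, $\sigma g\le g$. For $x=g(1-\sigma g)$ we get $\sigma x\le x\cdot\sigma g=0$. So $x=0$ and $\sigma g=g$. \qed

\section{Examples}\label{sec:ex}

In this section categories are linear over $\kk=\mathbb C$, have finite-dimensional $\Hom^\bullet$ and possess a Serre functor $S$. Then $\C_{k+2}=S\C_k$ in any chain, and $\U^\perp=\lp(S\U)$ for any subcategory $\U$. Exceptional objects are considered up to shift. The sign $\oplus$ between subcategories means orthogonality in both directions.

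\subsection{Surgery of a chain}

\begin{defi}
A {\em marking} of an infinite chain $(\C_k)$ is a family of sets $\bE_k$ of exceptional objects such that:
\begin{itemize}
\item $\bE_k\subset\C_{k-1}\cap\C_{k+1}$ and $\bE_{k+2}=S\bE_k$;
\item distinct members of $\bE_k$ are orthogonal in both directions;
\item each object of $\C$ has nonzero $\Hom^\bullet$ to or from only finitely many members of $\bE_k$.
\end{itemize}
\end{defi}

The subcategory $\E_k$ generated by $\bE_k$ is admissible. Its projections are $\bigoplus_E\Hom^\bullet(E,-)\otimes E$ and $\bigoplus_E\Hom^\bullet(-,E)^\vee\otimes E$. It is orthogonal to $\C_k$ in both directions. Put
\[
\C_k^\circ=\C_k\cap\E_{k-1}^\perp=\C_k\cap\lp\E_{k+1},\qquad \D_k=\C_k^\circ\oplus\E_k .
\]

\begin{lem}
The $\D_k$ form an infinite chain.
\end{lem}

\pf Write SODs so that there are no morphisms from right to left. Then
\[
\C=\langle\C_{k+1},\C_k\rangle=\langle\C_{k+1}^\circ,\E_k,\E_{k+1},\C_k^\circ\rangle .
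\]
As $\E_{k+1}\subset\C_k$, the two middle terms are orthogonal in both directions. Exchanging them gives $\C=\langle\D_{k+1},\D_k\rangle$. \qed

\begin{lem}\label{lem:move}
Let $\bE$, $\bE'$ be two markings of the same chain, giving chains $\D$, $\D'$. Suppose that for all $k$
\[
\bE'_{k-1}\subset\bE_{k-1}\cup\bE_{k+1},\qquad \bE_k\subset\bE'_{k-2}\cup\bE'_k .
\]
Then $\D_k$ is transversal to $\D'_{k-1}$ for all $k$.
\end{lem}

\pf For an exceptional $E$ put $K_E=\Fib\{E\to SE\}$ and $K'_E=\Cof\{S^{-1}E\to E\}$, using the nonzero morphisms. If a subcategory $\W$ has $\langle E\rangle$ as an orthogonal summand, then Serre duality gives $K_E\in\W^\perp$ and $K'_E\in\lp\W$.

Let $\U=\D_k$ and $\V=\D'_{k-1}$. We first check that $R_\V(\U)\subset\U^\perp$.
\begin{itemize}
\item Let $u\in\C_k^\circ$. There are no morphisms from $\C_{k-1}$ to $u$. So $R_\V u$ is the sum of the objects $\Hom^\bullet(E,u)\otimes E$ over $E\in\bE'_{k-1}$. Those $E$ which lie in $\bE_{k-1}\subset\lp\U$ contribute zero. The others lie in $\bE_{k+1}\subset\U^\perp$.
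\item Let $E\in\bE_k$. If $E\in\bE'_k$, then $R_\V E=0$. Otherwise $E\in\bE'_{k-2}$. Then $K_E\in(\D'_{k-2})^\perp=\V$ and $SE\in\bE'_k\subset\V^\perp$. So $R_\V E=K_E$, which lies in $\U^\perp$.
\end{itemize}
Next we check that $L_\U(\V)\subset\lp\V$.
\begin{itemize}
\item Let $v\in\V\cap\C_{k-1}$. Then $L_\U v$ is the sum of the objects $\Hom^\bullet(v,E)^\vee\otimes E$ over $E\in\bE_k$. Those $E$ which lie in $\bE'_k\subset\V^\perp$ contribute zero. The others lie in $\bE'_{k-2}\subset\lp\V$.
\item Let $E\in\bE'_{k-1}$. If $E\in\bE_{k-1}$, then $L_\U E=0$. Otherwise $E\in\bE_{k+1}$. Then $K'_E\in\lp\D_{k+1}=\U$ and $S^{-1}E\in\bE_{k-1}\subset\lp\U$. So $L_\U E=K'_E$, which lies in $\lp\V$.
\end{itemize}
By Lemma \ref{lem:X}(b), $X(\U,\V)$ and $X(\V,\U)$ are fully faithful. By Lemma \ref{lem:X}(a), their right adjoints are the same functors for $k+1$, so these are fully faithful too. Hence all of them are equivalences. \qed

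\subsection{Chains attached to sets of integers}\label{subsec:Lambda}

\paragraph{Quivers of type $\mathtt A$.}
We recall the standard description \cite{happel} of the bounded derived category $D^b(\mathtt A_{p-1})$ of the linear quiver, $p\ge3$. The simple modules and the indecomposable module of full support form a family of exceptional objects $\epsilon_j$, $j\in\ZZ/p$, with $S\epsilon_j=\epsilon_{j+1}$. The space $\Hom^\bullet(\epsilon_i,\epsilon_j)$ is one-dimensional for $j-i\in\{0,1\}$ and zero otherwise. Any $p-1$ of these objects generate the category.

The analog for $p=\infty$ is the bounded derived category $\T$ of finite-dimensional graded $\kk[t]$-modules. Its simple objects $\epsilon_j$, $j\in\ZZ$, obey the same rules for $S$ and $\Hom^\bullet$.

\paragraph{A periodic chain to start from.}
For each $N\geq4$ we choose an $N$-periodic chain $(\M_k)$ in a smooth proper category $\M$, together with an exceptional object $M$, such that
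\[
S^NM=M,\qquad M\in\M_{-1}\cap\M_1,\qquad M\in\M_3\ \text{ if } N\geq6 .
\]
For even $N$ let $\M=D^b(\kk)$ and $M=\kk$. Put $\M_k=\M$ for odd $k$ and $\M_k=0$ for even $k$.

For $N=2r+1$ let $\M=D^b(\mathtt A_{N-1})$, $\M_{-1}=\langle\epsilon_1,\dots,\epsilon_r\rangle$ and $M=\epsilon_r$. Then
\[
\M_0=\langle\epsilon_{r+2},\dots,\epsilon_{2r+1}\rangle=S^{r+1}\M_{-1}=\M_N ,
\]
so the chain is $N$-periodic. The conditions on $M$ follow from $\M_1=S\M_{-1}$ and $\M_3=S^2\M_{-1}$.

\paragraph{The markings.}
Let $Y$ be an exceptional object of a category $\Y$ such that the objects $S^jY$, $j\in\ZZ$, are pairwise distinct. Put
\[
\C=\Y\otimes\M,\qquad \C_k=\Y\otimes\M_k,\qquad E=Y\otimes M .
\]
Call $t\in\ZZ$ {\em allowed} if $t\equiv0$ modulo $N$, or if $N\geq6$ and $t\equiv2$ modulo $N$. For such $t$ we have $E\in\C_{t-1}\cap\C_{t+1}$. For a set $\Lambda$ of allowed integers put
\begin{equation}\label{eq:Lambda}
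\bE^\Lambda_k=\{S^jE:\ k-2j\in\Lambda\}.
\end{equation}
This is a marking if $\Lambda$ has at most one element of each parity. It is also a marking if $\Y=\T$, $Y=\epsilon_0$ and no two elements of $\Lambda$ differ by $2$. Let $\D^\Lambda$ be the resulting chain. By $N$-periodicity of $(\C_k)$,
\begin{equation}\label{eq:shift}
\D^\Lambda_{k+N}=\D_k^{\Lambda-N}.
\end{equation}
For allowed $t$ the object $E$ is orthogonal to $\C_t$, so $E\in\D^\Lambda_t$ if and only if $t\in\Lambda$. Hence {\em the chain $\D^\Lambda$ is not periodic unless $\Lambda$ is invariant under a nonzero translation}.

\subsection{Sharpness of the hypotheses}

\begin{thm}\label{thm:sharp}
There exist functors $F$, with adjoints of all orders, of each of the following kinds.

(a) For any $n\geq4$: $\EE_n(F)$ and $\EE^n(F)$ are equivalences, and the chain of $F$ is not periodic.

(b) For any even $n\geq4$ and any $a,b\geq1$: the glued category is the derived category of a quiver of type $\mathtt A$, the functors $\EE_n(F)$ and $\EE^n(F)$ are equivalences, and the least even period of the chain is $an+b(n+2)$.

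(c) For any $n\geq2$: the glued category is smooth and proper, $\EE^n(F)$ is an equivalence, and the chain is not periodic.

(d) For any $N\geq4$: exactly one of $\EE_{N-1}(F)$, $\EE^{N-1}(F)$ is zero.
\end{thm}

\pf In each case we construct a chain $\D$ and take for $F$ the gluing functor of the renumbered chain $(\D_{k+1})$. In (a), (b) and (c) put $N=n+2$.

\vskip .2cm

(a) Take $\Y=\T$ and
\[
\Lambda=\{iN+2:\ i\le0\}\cup\{iN:\ i>0\}.
\]
Consecutive elements of $\Lambda$ differ by $N$ or $N-2$. So $\Lambda'=\Lambda-N$ satisfies
\[
\Lambda'\subset\Lambda\cup(\Lambda-2),\qquad\Lambda\subset\Lambda'\cup(\Lambda'+2).
\]
These inclusions give the hypotheses of Lemma \ref{lem:move} for the markings $\bE^\Lambda$ and $\bE^{\Lambda'}$. By \eqref{eq:shift}, $\D^\Lambda_k$ is transversal to $\D^{\Lambda'}_{k-1}=\D^\Lambda_{k+n+1}$. No nonzero translation preserves $\Lambda$, so the chain is not periodic.

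\vskip .2cm

(b) Let $2p=an+b(n+2)$ and $\C=D^b(\mathtt A_{p-1})$. Put $\C_k=\C$ for odd $k$ and $\C_k=0$ for even $k$. Let $\Lambda\subset2\ZZ$ be a set whose gaps repeat the following pattern: $a$ gaps equal to $n$, then $b$ gaps equal to $n+2$. Formula \eqref{eq:Lambda} with $E=\epsilon_0$ defines a marking, since $\Lambda+2p=\Lambda$ and all gaps are at least $4$. Transversality follows as in (a).

For even $k$, the category $\D_k^\Lambda$ is generated by the pairwise orthogonal objects $\epsilon_j$ with $k-2j\in\Lambda$. So an even number $P$ is a period if and only if $\Lambda+P=\Lambda$. Since $a,b\geq1$, the least such $P$ is $2p$.

\vskip .2cm

(c) Let $\Y$ be the derived category of the orbifold $[\mathbb P^1/\mu_N]$ and let $Y=\mathcal O$. For $j\geq1$ we have $H^0(\omega^j)=0$. The space $H^1(\omega^j)$ is dual to the $\mu_N$-invariant part of the span of the sections $z^i(z\partial_z)^{j-1}$, $|i|<j$. So $\Hom^\bullet(Y,S^jY)$ is one-dimensional for $1\le j\le N$. The objects $S^jY$ are distinct because $\deg\omega<0$.

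For even $N$ take $\Lambda=\{0\}$ and $j=N/2$. For odd $N$ take $\Lambda=\{0,-N\}$ and $j=N$. In both cases
\[
\bE_{-1}=\bE_{N-1},\qquad\bE_0=\{E\},\qquad\bE_N=\{S^jE\},
\]
and $\Hom^\bullet(E,S^jE)$ is one-dimensional. Thus
\[
\D_0=\C_0^\circ\oplus\langle E\rangle,\qquad\D_N=\C_0^\circ\oplus\langle S^jE\rangle .
\]
The functor $X(\D_0,\D_{N-1})$ is the restriction of $L_{\D_N}$ to $\D_0$. It is the identity on $\C_0^\circ$ and takes $E$ to a shift of $S^jE$. So it is an equivalence. The chain is not periodic because $\Lambda$ is finite and nonempty.

\vskip .2cm

(d) Take $\Y=\T$ and $\Lambda=\{0,N,2N,\dots\}$. Then $\Lambda-N=\Lambda\cup\{-N\}$. For even $N$, passing to $\Lambda-N$ enlarges $\bE_0$ and keeps $\bE_{-1}$, so $\D_0\subsetneq\D_N$ by \eqref{eq:shift}. For odd $N$ it enlarges $\bE_{-1}$ and keeps $\bE_0$, so $\D_N\subsetneq\D_0$. It remains to apply Proposition \ref{prop:dict}. \qed

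\begin{ex}
The smallest case of (b) is $n=4$, $a=b=1$. It is the SOD of $D^b(\mathtt A_4)$ in which one component is generated by two non-adjacent simple modules. Its gluing functor has invertible twist and cotwist of order $4$. It is $10$-spherical, but neither $4$-spherical nor $6$-spherical. So the alternative suggested by Section \ref{sec:decat} really needs indecomposability.
\end{ex}

\section{Discussion and further directions}\label{sec:further}

\paragraph{Periods for odd $n$.}
For even $n\ge4$, Theorem \ref{thm:sharp}(b) shows that the period is unbounded even when $\BB(F)$ is finite. For odd $n\geq5$, the only examples we have with $\sigma g\neq g$ are those of Theorem \ref{thm:sharp}(a), where $\BB(F)$ is infinite. We do not know whether finiteness of $\BB(F)$ forces $\sigma g=g$ for odd $n$. If it does, Theorem \ref{thm:main}(d) would replace the period of Theorem \ref{thm:main}(c) by $n(n+2)$.

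\paragraph{One vanishing condition.}
Let $N$ be even and let $F$ have all adjoints. If exactly one of $\EE_{N-1}(F)$, $\EE^{N-1}(F)$ vanishes, then the categories $\C_{jN}$, $j\in\ZZ$, form a strictly monotone sequence of admissible subcategories. So one vanishing condition suffices whenever $\C$ contains no such sequence. The category in Theorem \ref{thm:sharp}(d) has no generator. We have not been able to decide whether a smooth proper example exists.

\end{document}
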